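# Semistable fibrations over $\mathbb P^1$ with five singular fibres have genus at most nine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:X\to\mathbb P^1$ be a non-isotrivial semistable fibration of genus $g\ge2$ with exactly five singular fibres. We prove that $X$ is rational and $g\le9$, and that there is exactly one such fibration of genus $9$. This proves, with the optimal bound, Tan's conjecture that fibrations of large genus have at least six singular fibres.

## 1. Introduction

We work over $\mathbb C$. A *semistable fibration* is a non-isotrivial morphism $f:X\to\mathbb P^1$ from a smooth projective surface whose fibres are connected reduced nodal curves of genus $g\ge2$ containing no $(-1)$-curve. Let $F$ be a general fibre and $s$ the number of singular fibres.

### Known results

Beauville [B] proved $s\ge4$, and Tan [T] proved $s\ge5$. The main theorem of Tan, Tu and Zamora [TTZ, Theorem 0.1] says that $X$ is birationally rational or ruled if $s=5$. It also restricts surfaces of general type with $s=6$. That second part has been superseded: $s\ge7$ if $\kappa(X)=2$ (Lu–Tan–Zuo [LTZ]), and also if $\kappa(X)=1$ (Hu–Lü–Zuo [HLZ]).

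Tan conjectured that $s\ge6$ whenever $g$ is sufficiently large; see [LTXZ, §1] and [LXZ]. For $s=5$ the following was known.

* Castañeda-Salazar and Zamora [CZ] proved that $(K_X+F)^2=0$ unless $X$ is rational and $g\le17$.
* Castañeda-Salazar, Mendes Lopes and Zamora [CMZ] improved $17$ to $11$.
* Li, Xu and Zhang [LXZ] obtained restrictions on the irregularity of $X$; see the account in [CMZ, §1].
* There are examples of genus $2$ and $3$ (see [T], [LTXZ, §1]), and the Wiman–Edge pencil has genus $6$ (see [CMZ, §1]).

These results leave the genus unbounded when $(K_X+F)^2=0$. In particular, they leave the conjecture open for hyperelliptic fibrations.

### New results

**Theorem A.** *Let $f:X\to\mathbb P^1$ be a semistable fibration with $s=5$.*

1. *The surface $X$ is rational.*
2. *If $(K_X+F)^2=0$, or if $F$ is hyperelliptic, then $g\le6$.*
3. *In all cases $g\le9$.*
4. *Up to isomorphism there is exactly one such fibration with $g=9$. It is obtained by blowing up the base points of the pencil*
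$$p_+(x)p_-(y)=t\,p_-(x)p_+(y),\qquad p_\pm(x)=x^4\pm2\sqrt{-3}\,x^2+1, \tag{1}$$
*on $\mathbb P^1\times\mathbb P^1$.*

**Corollary B.** *The minimal number of singular fibres of a semistable fibration of genus $g$ over $\mathbb P^1$ is $6$ for every $g\ge10$. It is $5$ for $g=2,3,5,6,9$.*

For $g=4,7,8$ the minimum is $5$ or $6$, and we do not decide which. We do not claim that the bound in part 2 is sharp.

The main step is the case $(K_X+F)^2=0$, where $X$ is birationally a double cover of $\mathbb P^1\times C$. We show that the branch curve satisfies a differential equation whose degree does not depend on $g$. The Bogomolov–Sommese vanishing theorem then bounds the degree of the curve. The equation was suggested by the symmetric differentials in Vojta's work on Büchi's problem [V] and by Mues' auxiliary function in the theory of shared values.

## 2. Notation and quoted results

In §§2–4 we assume $s=5$. Let $S\subset\mathbb P^1$ be the set of singular values, and put
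$$d=g-1,\qquad q=q(X),\qquad A=K_X+F,\qquad a=A^2=K_X^2+4d.$$
Let $e_f$ be the total number of nodes of the fibres. We use the following results.

**(R1)** [TTZ, Theorem 0.1(1); Theorem 2.1(1) and its proof]. We have $\kappa(X)=-\infty$, the divisor $A$ is nef, and $h^0(A)>0$. If $a=0$, there is a fibration $\pi:X\to C$ over a curve of genus $q$ whose general fibre $\Gamma\cong\mathbb P^1$ satisfies $F\cdot\Gamma=2$.

**(R2)** Tan's inequality ([T]; see [TTZ, (1.2)] with $e=5$) gives $25a\le3r_f$, where
$$r_f=e_f-\sum\Big(\mu+1-\frac1{\mu+1}\Big).$$
The sum runs over the maximal chains of $(-2)$-curves in the fibres, and $\mu$ is the length of the chain.

**(R3)** [L, Theorem 0.1]. Let $\Delta=\sum a_i\Delta_i$, with $0\le a_i\le1$, be a $\mathbb Q$-divisor with normal crossing support on a smooth projective surface. If a multiple of $K+\Delta$ is effective, then $(K+\Delta)^2\le3e_{\rm orb}$. Here $e_{\rm orb}$ is the Euler characteristic in which a point has weight $\prod(1-a_i)$, the product being over the local branches of $\Delta$ through it.

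**(R4)** Bogomolov–Sommese vanishing [GKKP, Theorem 7.2]. Let $(Z,\Delta)$ be a projective log canonical pair with $\Delta$ reduced, and let $M$ be a $\mathbb Q$-Cartier Weil divisor. If $\mathcal O_Z(M)$ embeds in the reflexive sheaf $\Omega^{[1]}_Z(\log\Delta)$, then $\kappa(M)\le1$.

**(R5)** (Stipins, Yuzvinsky [Y].) A pencil of plane curves of degree greater than $1$ with irreducible general member has at most four members that are unions of lines.

## 3. The case $a=0$

**Theorem 3.1.** *If $a=0$, then $q=0$ and $g\le6$.*

### 3.1. The branch curve

The morphism $(f,\pi):X\to\mathbb P^1\times C$ has degree two. Since $A^2=A\cdot\Gamma=\Gamma^2=0$, the classes $A$ and $\Gamma$ are numerically proportional. The curves contracted by $(f,\pi)$ are therefore exactly the $(-2)$-curves in the fibres of $f$.

Thus the relative canonical model of $f$ is a double cover $y^2=\widehat P(t,x)$ of $\mathbb P^1\times C$ with reduced branch curve. Its fibres are nodal, and they are smooth outside $S$. Hence:

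$(*)$ *For every $t_0$, the zeros of $\widehat P(t_0,\cdot)$ have order at most two. They are simple if $t_0\notin S$.*

Remove from the branch curve all components $\mathbb P^1\times\{x_0\}$. Let $h$ be their number, and call these $x_0$ the *removed points*. The remaining curve $B=\{P=0\}$ is finite of degree $2$ over $C$, and finite of some degree $n>0$ over $\mathbb P^1$. By Hurwitz,
$$n+h=2g+2-4q. \tag{2}$$
The equation $P$ also satisfies $(*)$. If $x_0$ is a removed point, then by $(*)$ every root $t_0$ of $P(\cdot,x_0)$ lies in $S$, and $x_0$ is a simple zero of $P(t_0,\cdot)$.

Let $k=k(x_0)$ be the order at $x_0\in C$ of the discriminant of $P$ with respect to $t$. The points with $k\ge2$ correspond to the singular points of $B$, which have type $A_{k-1}$. Let $u$ be the number of points with $k=1$, and write $\sum'$ for sums over the points with $k\ge2$. The discriminant has degree $2n$, so
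$$u+\sum\nolimits'k=2n. \tag{3}$$

### 3.2. A differential equation for $B$

Let $\Pi\in H^0(\mathcal O_{\mathbb P^1}(5))$ have divisor $S$. On $B$, the expression
$$w=\Pi(t)\Big(\frac{dx}{dt}\Big)^2$$
is a rational section of
$$\big(\mathcal O(5)\otimes K_{\mathbb P^1}^2\big)\boxtimes K_C^{-2}=\mathcal O(1)\boxtimes K_C^{-2}.$$
It is nonzero on every component of $B$. A section of $\mathcal O_{\mathbb P^1}(1)$ can be prescribed uniquely at two distinct points. So there is a unique rational section
$$L=L_1(x)t+L_0(x)$$
of $\mathcal O(1)\boxtimes K_C^{-2}$ with $L|_B=w$.

**Lemma 3.2.** *The section $L$ is holomorphic. Its divisor is $\Lambda+\mathbb P^1\times R$, where $\Lambda$ is the graph of a morphism $\lambda:C\to\mathbb P^1$ and $R$ is a reduced divisor on $C$. Moreover:*

(a) *$R$ contains the removed points and the points with $k=1$. It contains no point with $k\ge2$.*

(b) *If $(t_0,x_0)\in\Lambda\cap B$, then $t_0\in S$. If also $k(x_0)=0$, then $x_0\notin R$ and both projections of $B$ are unramified at $(t_0,x_0)$.*

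(c) *Every singular point $(t_0,x_0)$ of $B$ lies on $\Lambda$. If $\lambda'(x_0)=0$ there, then $k=2$ and the two branches of $B$ have opposite nonzero slopes $dt/dx$.*

*Proof.* Use a local coordinate $x$ centred at $x_0$, and an affine coordinate $t$ for which the roots of $P(\cdot,0)$ are finite. Let $t_\pm(x)$ be the roots of $P(\cdot,x)$. Then
$$w_\pm=\frac{\Pi(t_\pm)}{(t_\pm')^2},\qquad L_1=\frac{w_+-w_-}{t_+-t_-},\qquad L_0=w_+-L_1t_+ . \tag{4}$$

*Case $k=0$.* The roots are holomorphic and distinct at $0$. By $(*)$, each derivative $t_\pm'$ has at most a simple zero at $0$, and it vanishes only if $t_\pm(0)\in S$. So $w_\pm$ has a simple zero if $t_\pm(0)\in S$ and $t'_\pm(0)\ne0$, and is a unit otherwise.

Hence $L$ is holomorphic. It is divisible by $x$ exactly when both $w_\pm$ vanish, which happens at a removed point. In that case $L/x$ is nonzero at both points of $B$ over $x_0$.

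*Case $k=1$.* There is one point $(t_0,0)$ of $B$ over $x_0$. There $t-t_0$ is a local coordinate on $B$, and $x$ has order two. So $w=x\,\Pi(t)\cdot\text{unit}$. Locally $\mathcal O_B$ is free over $\mathcal O_C$ with basis $1,t$, so $L/x$ is holomorphic. Its restriction to $B$ vanishes only if $t_0\in S$, and then to order one. In particular $x^2$ does not divide $L$.

*Case $k\ge2$.* Now $B$ is singular at $(t_0,0)$. So $t_0\in S$, and $x_0$ is not a removed point. Take $t_0=0$ and write $\Pi=t\,\eta(t)$ with $\eta(0)\ne0$. By $(*)$, the product $t_+t_-$ has order exactly two.

If $k=2$, then $t_\pm=\alpha_\pm x+O(x^2)$ with $\alpha_\pm$ distinct and nonzero. Formula (4) gives
$$L_1=-\frac{\eta(0)}{\alpha_+\alpha_-}+O(x),\qquad L_0=\eta(0)\Big(\frac1{\alpha_+}+\frac1{\alpha_-}\Big)x+O(x^2).$$
So $L=\text{unit}\cdot(t-\lambda(x))$, with $\lambda(0)=0$ and $\lambda'(0)=\alpha_++\alpha_-$.

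If $k\ge3$, then $(t_++t_-)/2$ has order one, and we take it as the coordinate $x$. Then $t_\pm=x(1\pm\varepsilon)$, where $\varepsilon=x^{k/2-1}\cdot\text{unit}$. As $x\to0$,
$$t'_\pm=1\pm\tfrac k2\varepsilon+o(\varepsilon),\qquad w_\pm=x\,\eta(x)\big(1\pm(1-k)\varepsilon+o(\varepsilon)\big).$$
By (4), the meromorphic functions $L_1$ and $L_0$ satisfy
$$L_1=(1-k)\eta(0)+o(1),\qquad L_0=k\,\eta(0)x+o(x).$$
So they are holomorphic, and $L=\text{unit}\cdot(t-\lambda(x))$, with $\lambda(0)=0$ and $\lambda'(0)=k/(k-1)\neq0$.

Since $L$ has degree one in $t$, the three cases prove all the assertions. ∎

Put $\ell=\deg\lambda$. Comparing degrees, and using (a), we get
$$\ell+\deg R=4-4q,\qquad u\le\deg R,\qquad h\le\deg R. \tag{5}$$

Suppose $\ell=0$. By (c), all singular points of $B$ are nodes on the single fibre $t=\lambda$. Hence $\sum'k\le n$. Now (3) and (5) give $0<n\le u\le4-4q$. So $q=0$ and $n+h\le8$, and Theorem 3.1 holds in this case.

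From now on suppose $\ell>0$. Then (5) gives $q=0$, so $C=\mathbb P^1$ and $\deg R=4-\ell$.

### 3.3. The degree of $B$

**Proposition 3.3.** *We have*
$$n+\sum\nolimits'\frac{k-2}{k-1}\le4\ell+u .$$

*Proof.* **Step 1: an auxiliary surface.** By $(*)$, the normalized components of $B$ are branched over the $t$-line only at $S$, with indices at most two. Take the Galois closure of the compositum of their function fields and those of all double covers of $\mathbb P^1$ branched within $S$.

This gives a cover $\tau:D\to\mathbb P^1$, unramified outside $S$ and with index exactly two at every point over $S$. Write $\deg\tau=2N$. Then $\deg K_D=-4N+5N=N$. The pull-back of $B$ to $D\times C$ is the union of the graphs of $n$ distinct maps $x_i:D\to C$.

The section $\tau^*(dt^2/\Pi)$ trivializes $K_D^2\otimes\tau^*\mathcal O(-1)$. So $L$ pulls back to a section of $(K_D\boxtimes K_C^{-1})^2$, and defines a double cover $Z\to D\times C$. In terms of a local coordinate $v$ on $D$,
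$$Z:\quad z^2=L(t(v),x)\,\frac{t'(v)^2}{\Pi(t(v))},$$
where the last factor is a unit.

Since $\lambda$ is nonconstant, the branch curve has local equation $x$, $v^i-x^j$ or $x(v^i-x^j)$, with $i\in\{1,2\}$ and $j\ge1$. Thus $Z$ is a normal projective surface with at most rational double points. By the double cover formula, $K_Z$ is the pull-back of $2K_D$.

The identity $L|_B=w$ says that the curves
$$W_i=\{x=x_i(v),\ z=x_i'(v)\}\cong D$$
lie on $Z$. Put $W=\sum W_i$.

**Step 2: the singularities of $(Z,W)$.** By $(*)$, at most two of the graphs pass through a point of $D\times C$, and two can meet only over $S$. There we take $t=v^2$.

If two graphs meet over a smooth point of $B$, then $x_i-x_j$ has a simple zero. So $W_i$ and $W_j$ do not meet there. At a singular point of $B$, Weierstrass preparation in $x$ gives $B$ an equation $(x-m(t))^2=t^k\cdot\text{unit}$. So $x_i-x_j$ has order $k$.

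Therefore $W$ is smooth except at $N$ points over each singular point of $B$. At each of these it has two smooth branches with contact order $k-1$.

We claim the following.

$(\dagger)$ *Near a point of $W$ where $Z$ is singular, there is a finite cover of $Z$ by a smooth germ, étale outside that point, on which the preimage of $W$ is smooth or nodal. The preimage is nodal if $W$ is singular at the point.*

Such a point lies over some $(t_0,x_0)\in\Lambda\cap B$, so $t_0\in S$ by Lemma 3.2(b).

Suppose first that $x_0\notin R$. After changing $x$ and multiplying $z$ by a unit, $Z$ is $z^2=v^2-x^j$ with $j\ge2$. In particular $\lambda'(x_0)=0$. By Lemma 3.2 we have $k\in\{0,2\}$, and $x$ has order two in $v$ on each branch of $W$. So $z=\pm v+\cdots$ on each branch. If there are two branches, the signs are opposite by (c).

Use the cover
$$v+z=U^j,\qquad v-z=V^j,\qquad x=UV.$$
A branch with sign $+$ has preimage $V=U^{2j-1}\cdot\text{unit}$. A branch with sign $-$ has preimage $U=V^{2j-1}\cdot\text{unit}$. This proves $(\dagger)$ in this case.

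Suppose now that $x_0\in R$. Then $k=1$ by (a) and (b). The surface is $z^2=x(v^2-x^j)$ with $j\ge1$, and $x$ has order four on the single branch of $W$. Setting $x=\xi^2$ and $z=\xi\zeta$ gives a double cover by $\zeta^2=v^2-\xi^{2j}$, étale outside the origin. The preimage of $W$ has two branches. On them $\xi$ has order two and $\zeta=\pm v+\cdots$, with opposite signs. This is the previous situation, so $(\dagger)$ is proved.

Adjunction gives $(K_Z+W)|_{W_i}=K_{W_i}+\mathrm{Diff}_i$, where the different $\mathrm{Diff}_i$ is effective. Its coefficient at a singular point of $W$ is $k-1$. This is the usual formula where $Z$ is smooth. Where $Z$ is singular we have $k=2$, and the coefficient is $1$ because the residue on the nodal curve in $(\dagger)$ has a logarithmic pole. Since $K_Z\cdot W_i=2N$ and $\deg K_{W_i}=N$, we obtain
$$W^2\ge N\Big(-n+2\sum\nolimits'(k-1)\Big). \tag{6}$$

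**Step 3: a logarithmic form.** The expression $dx-z\,dv$ is a global $1$-form on the smooth locus of $Z$, with values in the pull-back of $K_C^{-1}$. Its pull-back to each $W_i$ is zero. It also vanishes along the reduced preimage $R_Z$ of $D\times R$, because $x=z^2\cdot\text{unit}$ at a general point of $R_Z$.

Divide this form by a general vector field on $C=\mathbb P^1$. We get a rational $1$-form $\omega$ with
$$\operatorname{div}\omega\ge-H,\qquad H=G_1+G_2-R_Z,$$
where $G_1,G_2$ are general fibres of $Z\to C$. Let $G$ be their class. Since $2R_Z\equiv(4-\ell)G$, we have
$$H\equiv\tfrac\ell2G,\qquad W\cdot G=4N,\qquad (W-H)^2=W^2-4\ell N. \tag{7}$$

Consider a singular point of $W$ with $k\ge3$, and put $c=k-1$. The surface $Z$ is smooth there, and the point is not in the support of $H$. Choose coordinates in which $W=\{y_2=\pm y_1^c\}$, and write $\omega=\alpha\,dy_1+\beta\,dy_2$. Then
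$$\alpha(y_1,\pm y_1^c)\pm c\,y_1^{c-1}\beta(y_1,\pm y_1^c)=0.$$
Subtracting these two equations gives $\beta(0,0)=0$. Either equation then gives $\alpha\in(y_2,y_1^c)$.

Make the weighted blow-up with weights $(1,c)$. Its exceptional curve $E$ has $E^2=-1/c$, and it occurs with coefficient $2c$ in the pull-back of $W$. In the chart $y_2=y_1^cy_3$,
$$\omega=y_1^{c+1}\Big(\tilde\alpha\,\frac{dy_1}{y_1}+\tilde\beta\,dy_3\Big) \tag{8}$$
with $\tilde\alpha,\tilde\beta$ holomorphic.

Let $\nu:Z'\to Z$ be this blow-up at all such points. Let $W'$ be the strict transform of $W$, and put $\Delta=W'+\sum E$. The curve $W'$ meets each $E$ transversally at two smooth points of $Z'$. At the singular point of $Z'$ on $E$, the pair is toric. Together with $(\dagger)$, this shows that $(Z',\Delta)$ is log canonical. The surface $Z'$ has quotient singularities, so it is $\mathbb Q$-factorial.

Set
$$M=W'+\sum(c+1)E-\nu^*H=\nu^*(W-H)-\sum(c-1)E.$$
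Since $\omega$ pulls back to zero on $W'$, dividing it by a local equation of $W'$ gives a form that is logarithmic at general points of $W'$. This fact, (8), and $\operatorname{div}\omega\ge-H$ show that multiplication by $\omega$ defines an inclusion
$$\mathcal O_{Z'}(M)\hookrightarrow\Omega^{[1]}_{Z'}(\log\Delta)$$
outside a finite set. By reflexivity it extends everywhere.

By (R4), $M$ is not big. But $\nu^*G$ is nef and $M\cdot\nu^*G=4N>0$. So Riemann–Roch forces $M^2\le0$. Using (6), (7) and then (3), we get
$$0\ge\frac{M^2}N\ge-n-4\ell+\sum\nolimits'\Big(2(k-1)-\frac{(k-2)^2}{k-1}\Big)=n-u-4\ell+\sum\nolimits'\frac{k-2}{k-1}.$$
∎

*End of the proof of Theorem 3.1.* By (2), (5) and Proposition 3.3,
$$2g+2=n+h\le4\ell+2(4-\ell)\le16 .$$
Equality would force $\ell=4$, $u=h=0$, $n=16$, and $k=2$ at every singular point. By (3), $B$ would have $16$ nodes, and all of them lie on $\Lambda$. But $\Lambda$ is not a component of $B$, because $w$ is nonzero on each component, and $\Lambda\cdot B=n+2\ell=24<32$. So $2g+2<16$, that is, $g\le6$. ∎

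## 4. The case $a>0$

### 4.1. Reduction to two cases

The reductions in this subsection are known [CZ, CMZ]. We include the short proofs.

Noether's formula gives $e_f=8d+12-12q-a$. So (R2) implies
$$7a\le6d+9-9q.$$
Since $A$ is nef and big, vanishing and Riemann–Roch give
$$0\le h^0(K_X+A)=1-q+a-d.$$
These two inequalities give $d+16q\le16$. Hence $q=0$ and $X$ is rational.

**For the rest of §4 assume $d\ge8$.** The same inequalities show that either $a=d-1$, or $a=d\in\{8,9\}$.

Let $\Theta$ run over the components of the five singular fibres, and let $g_\Theta$ be the geometric genus of $\Theta$. By adjunction, the number of branches of nodes lying on $\Theta$ is $K_X\cdot\Theta+2-2g_\Theta$. Summing over $\Theta$ gives
$$\sum_\Theta(1-g_\Theta)=e_f-5d=3d+12-a. \tag{9}$$

By the Hodge index theorem and adjunction, a curve orthogonal to $A$ is either a $(-1)$-curve that is a section of $f$, or a $(-2)$-curve in a fibre.

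Successively contract $(-1)$-curves orthogonal to $A$ until none remains. We get $\rho:X\to Y$ with $A=\rho^*A_Y$. At each stage the contracted curve meets the image of $F=A-K_X$ once. So $f$ comes from a pencil in $|A_Y-K_Y|$ with smooth general member, and all blown-up points lie on that member. Over each base point $b\in Y$ there is therefore a chain of $(-2)$-curves, possibly empty, followed by a section $E_b$ with $E_b^2=-1$.

If $a=d-1$, then $(K_Y+A_Y)\cdot A_Y=-2$. By the cone theorem, $K_Y+A_Y$ is negative on some $K_Y$-negative extremal ray. That ray is not spanned by a $(-1)$-curve, by the choice of $Y$. Also $Y\ne\mathbb P^2$, since that would give $a\le4$. So $Y$ is a $\mathbb P^1$-bundle over $\mathbb P^1$ whose fibre $\Gamma$ satisfies $A_Y\cdot\Gamma=1$. The members of the pencil have degree $3$ on $\Gamma$.

If $a=d$, then $K_Y+A_Y$ is effective and orthogonal to $A_Y$. If it were nonzero, it would have negative square, so it would be negative on one of its components. That component would be a $(-1)$-curve orthogonal to $A_Y$. Hence $A_Y=-K_Y$.

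### 4.2. The case $a=d-1$ does not occur

We refine Tan's inequality by weighting the fibre components separately and adding sections to the boundary. Optimizing the weight of an auxiliary curve is an idea of Miyaoka [M].

**Lemma 4.1.** *Give each $\Theta$ a rational weight $\beta_\Theta\in[0,\frac13]$. Suppose that $\sigma_b:=\sum_\Theta\beta_\Theta\,\Theta\cdot E_b\ge1$ for every $b$. Then*
$$0\le2d-a-\sum_\Theta\beta_\Theta K_X\cdot\Theta+\sum_{\rm nodes}(\beta^2+\beta\beta'+\beta'^2)-\frac14\sum_b(\sigma_b-1)^2,$$
*where $\beta,\beta'$ are the weights of the two branches at a node of a fibre.*

*Proof.* Put $\gamma_b=(\sigma_b-1)/2\in[0,\frac13]$ and
$$\Delta=\sum(1-\beta_\Theta)\Theta+\sum\gamma_bE_b.$$
Its support has normal crossings. Also
$$K_X+\Delta\sim_{\mathbb Q}A+\sum(\tfrac45-\beta_\Theta)\Theta+\sum\gamma_bE_b$$
is $\mathbb Q$-effective. Write $J=\sum\beta_\Theta K_X\cdot\Theta$. Using $(\sum\beta_\Theta\Theta)^2=-\sum_{\rm nodes}(\beta-\beta')^2$, we find
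$$(K_X+\Delta)^2=a+16d-2J-\sum_{\rm nodes}(\beta-\beta')^2+\sum_b\big(2\gamma_b(4-\sigma_b)-\gamma_b^2\big).$$

The complement of the singular fibres has Euler number $6d$. The part of $E_b$ in this complement has Euler number $-3$. The curve $\Theta$ minus the nodes of its fibre has Euler number $-K_X\cdot\Theta$. Hence
$$e_{\rm orb}=6d-J+\sum_{\rm nodes}\beta\beta'+\sum_b\gamma_b(3-\sigma_b).$$
Now apply (R3). ∎

Suppose $a=d-1$. Call $\Theta$ a *V-curve* if it lies in a fibre of the ruling $X\to Y\to\mathbb P^1$, and an *H-curve* otherwise.

The V-curves are the $(-2)$-curves over the base points and the strict transforms of some number $c$ of fibres of $Y$. Each of these $c$ curves has $K_X\cdot\Theta=1$. Let $m_1$ be the number of base points on these $c$ fibres, so that $m_1\le3c$. Let $m_2$ be the number of other base points.

The map $\rho$ consists of $8-K_X^2=3d+9$ blow-ups. So there are $3d+9-m_1-m_2$ $(-2)$-curves over the base points. The H-curves have total degree $15$ over the base of the ruling. By Hurwitz, $\sum_{\rm H}(2-2g_\Theta)=30-T$ for some $T\ge0$. Thus (9) becomes
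$$m_1+m_2=d+11+c-\tfrac12T.$$
Since $c\ge m_1/3$, this gives
$$\tfrac23m_1+m_2+\tfrac12T\ge d+11. \tag{10}$$

Give weight $\frac13$ to the H-curves and weight $0$ to the V-curves. Then $\sum\beta_\Theta K_X\cdot\Theta=(10d-c)/3$, and the H-curves carry $10d-c+30-T$ branches of nodes.

The union of the V-curves is a disjoint union of trees of rational curves. There are $c+r$ trees, where $r$ counts those consisting only of $(-2)$-curves. Counting branches on each tree shows that exactly $c+2(c+r)$ nodes join an H-curve to a V-curve. Therefore
$$\sum_{\rm nodes}(\beta^2+\beta\beta'+\beta'^2)=\frac{10d-c+30-T}6-\frac{3c+2r}{18}.$$

Let $v_b$ be the number of V-curves meeting $E_b$. The only candidates are the last $(-2)$-curve over $b$ and the strict transform of the ruling through $b$. So $v_b\le2$ and $\sigma_b=(5-v_b)/3\ge1$. Lemma 4.1 gives
$$0\le6-\frac{2d}3-\frac T6-\frac r9-\sum_b\frac{(2-v_b)^2}{36}. \tag{11}$$

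We now estimate the last two terms of (11), one base point at a time.

* Let $b$ be counted by $m_2$. Either $v_b=0$, or the chain over $b$ is one of the $r$ trees. So $b$ accounts for at least $\frac19$.
* Let $b$ be counted by $m_1$. If $v_b\le1$, it accounts for at least $\frac1{36}$. If $v_b=2$, the two V-curves meeting the section $E_b$ lie in different fibres of $f$. The chain over $b$ is then one of the $r$ trees, and $b$ accounts for $\frac19$.

Combining this with (10), we obtain
$$0\le6-\frac{2d}3-\Big(\frac{m_1}{36}+\frac{m_2}9+\frac T6\Big)\le6-\frac{2d}3-\frac{d+11}{24}=\frac{133-17d}{24}.$$
This is impossible for $d\ge8$.

### 4.3. The case $a=d\in\{8,9\}$

Here $e_f=7d+12$, so (R2) gives $e_f-r_f\le12-\frac{4d}3\le\frac43$. A chain of $(-2)$-curves would contribute at least $\frac32$. So the fibres contain no $(-2)$-curve, as was observed in [CMZ].

It follows that $-K_Y$ is ample, so $Y$ is $\mathbb P^2$, $\mathbb F_1$ or $\mathbb P^1\times\mathbb P^1$. It also follows that each base point is blown up only once. Thus all members of the pencil are smooth and pairwise transverse at the base points, and they are isomorphic to the fibres of $f$. A component $\Theta$ of a member contains exactly $-2K_Y\cdot\Theta$ base points. By (9),
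$$\sum(1-g_\Theta)=2d+12. \tag{12}$$

**The plane ($d=9$).** By (12), the five singular sextics have at least $30$ components in total. So they are all unions of lines, as noted in [CMZ]. This contradicts (R5).

**The surface $\mathbb F_1$ ($d=8$).** Contract the $(-1)$-curve $E_0$ of $Y$ to obtain a pencil of plane sextics. Let $\delta_\Theta$ be the plane degree of a component $\Theta\ne E_0$. These degrees sum to $30$, and $E_0$ lies in at most one member. So (12) gives
$$\sum_{\Theta\ne E_0}(\delta_\Theta-1+g_\Theta)\in\{2,3\}. \tag{13}$$
A component of degree $\delta\ge2$ has $m:=\Theta\cdot E_0\le\delta-1$. It contains $6\delta-2m$ base points. At least $6\delta-3m\ge3\delta+3$ of them lie off $E_0$.

We use the Hessian, as in [Y]. At a base point off $E_0$, the Hessian determinant of a member is a cubic form in the parameter of the pencil. If four members contain a line through that point, the cubic vanishes identically. The point is then a flex of every member.

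Suppose some component is a conic. By (13), the other nonlinear components have total degree at most $4$, so they meet the conic in at most $8$ points. The conic contains at least $9$ base points off $E_0$. One of these is therefore a flex of the conic, which is absurd.

Otherwise (13) leaves exactly one nonlinear component, with $(\delta,g_\Theta)$ equal to $(3,0)$, $(3,1)$ or $(4,0)$. All its base points off $E_0$ are flexes, so it has at least $12$ flexes. Plücker's formula allows at most $3(\delta+2g_\Theta-2)\le9$. So $\mathbb F_1$ does not occur.

**The quadric ($d=8$).** The members have bidegree $(4,4)$, and there are $32$ base points. A line contained in a member passes through $4$ base points. So at most $8$ lines of each ruling occur as components.

The components have total degree $40$, so there are at most $16+24/2=28$ of them. By (12), equality holds. Thus there are $8$ lines of each ruling and $12$ curves of bidegree $(1,1)$. Every base point lies on one of these lines from each ruling.

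Say the $i$-th singular member contains $j_i\le4$ lines of each ruling, so $\sum j_i=8$. Two of the lines, from opposite rulings, meet in a base point exactly when they lie in different members. Hence $64-\sum j_i^2=32$, that is, $\sum j_i(4-j_i)=0$. So two members consist of eight lines, and three consist of four curves of bidegree $(1,1)$.

Place the first two members at $t=0,\infty$. The pencil is then
$$\varphi(x)=t\,\psi(y),$$
where $\varphi$ and $\psi$ have degree $4$ and simple zeros and poles. For each remaining singular value $t_i$ there are four Möbius transformations $\gamma$ with $\varphi=t_i\,\psi\circ\gamma$. After rescaling $t$ and changing the coordinate $y$, we may assume $t_1=1$ and $\psi=\varphi$.

Then $\varphi$ is a Galois cover of degree $4$. It is not cyclic, since the member $t=1$ would then have a quadruple point. So it is a Klein four-cover, with three critical values in $\mathbb C^*$.

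Multiplication by each of the three numbers $t_i$ preserves the set of critical values. That set is therefore a coset of the group $\mu_3$ of cube roots of unity. Rescaling $\varphi$ does not change the pencil, so we may assume the set is $\mu_3$. A Klein four-cover with three given branch points is unique up to an automorphism of its source.

We have shown that $d\ge8$ forces $g=9$, and that there is at most one such fibration.

## 5. Examples and end of the proofs

**Genus 9.** The map $\varphi=p_+/p_-$ is the quotient by the group generated by $x\mapsto-x$ and $x\mapsto1/x$. Its critical points $0,\infty,\pm1,\pm i$ are simple, and its set of critical values is $\mu_3$.

The pencil (1) is $\varphi(x)=t\varphi(y)$. It has $32$ transverse base points. The members $t=0,\infty$ are nodal unions of eight lines. Any other member is singular exactly at its points where both $x$ and $y$ are critical for $\varphi$. Such points exist exactly when $t\in\mu_3$, and they are nodes.

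On the blow-up $X$ of the base points, $K_X+F$ is the pull-back of $\mathcal O(2,2)$. So no fibre contains a $(-1)$-curve. The family is not isotrivial, because it has singular stable fibres. This gives $g=9$ and $s=5$.

*Proof of Theorem A.* Part 1 follows from (R1), Theorem 3.1 and §4.1. Parts 3 and 4 follow from Theorem 3.1, §4 and the example above. For part 2, the case $a=0$ is Theorem 3.1. If $X$ is rational, $s=5$, $g\ge4$ and $F$ is hyperelliptic, then $a=0$ by [CMZ, Theorem 3.2]. ∎

**Genus 5.** The involution $(x,y)\mapsto(-x,-y)$ preserves every member of (1). Its four fixed points are nodes of the member $t=1$. Near each of them there are coordinates with $t-1=UV$ in which it acts by $(U,V)\mapsto(-U,-V)$. The quotient is locally $U_1V_1=(t-1)^2$.

The minimal resolution of the quotient is therefore a semistable fibration with five singular fibres. Its general fibre is a free quotient of a genus $9$ curve by an involution, so it has genus $5$.

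**Six singular fibres in every genus.** We recall a construction of Beauville [B]. An isogeny $E\to E'$ of elliptic curves of degree $g+1$ induces a map
$$\psi=\psi_0/\psi_1:\ E/\pm1\to E'/\pm1$$
of degree $g+1$. Its ramification indices are at most two. Its critical values lie among the four branch points of $E'\to E'/\pm1$. Choose the coordinate so that these are $\pm\alpha,\pm\beta\in\mathbb C^*$.

The double cover $y^2=t^2\psi_1(x)^2-\psi_0(x)^2$ of $\mathbb P^1\times\mathbb P^1$ has nodal fibres of genus $g$. They are singular for $t=0,\infty$ and smooth for $t\notin\{0,\infty,\pm\alpha,\pm\beta\}$. Its minimal resolution is a semistable fibration with $s\le6$.

*Proof of Corollary B.* For $g\ge10$, Tan's bound and Theorem A give $s\ge6$, and Beauville's construction attains this. The value $s=5$ is attained for $g=5,9$ by the examples above, and for $g=2,3,6$ by the examples cited in §1. ∎
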